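\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf H}
\newcommand{\ff}{\mathbf f}
\newcommand{\dm}{\,d\mu}

\title{A Direct Proof That the \(L_\beta\)-Gradient Flow
Has No Type~I Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of W.~Wang's theorem that, for $\beta>0$, a closed
symplectic surface moving by the $L_\beta$-gradient flow in a compact
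K\"ahler surface cannot form a Type~I singularity in finite time.
We bound the time derivative of the curvature by an interior Schauder
estimate and apply this bound twice: along a trajectory of the flow, and at
the first contact with an explicit barrier. Neither a blow-up limit nor a
lower bound on the blow-up rate is needed.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $F:\Sigma\to M$ be an immersion of a closed oriented surface in a
K\"ahler surface $(M,\omega,J)$, where $\omega=\langle J\cdot,\cdot\rangle$.
Comparing $F^*\omega$ with the induced area form defines the K\"ahler
angle $\alpha$ of Chern and Wolfson~\cite{CW}:
\[
F^*\omega=\cos\alpha\dm .
\]
One calls $F$ symplectic when $\cos\alpha$ is everywhere positive.

In their search for holomorphic curves, Han, Li, and Sun~\cite{HLSD1}
deformed the area functional on symplectic surfaces into
$L_\beta=\int_\Sigma\cos^{-\beta}\alpha\dm$, $\beta\geq0$.
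The associated $L_\beta$-gradient flow of~\cite{HLSflow} is
\begin{equation}\label{eq:flow}
\frac{\partial F}{\partial t}=\ff:=
\frac{\cos^3\alpha\,\HH-\beta\bigl(J(J\nabla\cos\alpha)^\top\bigr)^\perp}
     {\cos\alpha\,(\cos^2\alpha+\beta\sin^2\alpha)} .
\end{equation}
Here $\HH$ is the trace of the second fundamental form $h$, and $\top$ and
$\perp$ are the tangential and normal projections.

The case $\beta=0$ is mean curvature flow, for which Type~I singularities
of symplectic surfaces in K\"ahler--Einstein surfaces were excluded by Chen
and Li~\cite{CL} and by M.-T.~Wang~\cite{MTWang}. For $\beta>0$, Han, Li,
and Sun~\cite{HLSflow} proved that symplecticity is preserved, found a
weighted form of Huisken's monotonicity formula~\cite{Huisken}, and raised
the corresponding question. It was recently settled by
W.~Wang~\cite[Theorem~1.1]{WWang}.

\begin{theorem}[W.~Wang]\label{thm:main}
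Let $M$ be a compact K\"ahler surface and let $\beta>0$. No solution of
\eqref{eq:flow} whose initial value is a smooth symplectic immersion of a
closed oriented surface has a Type~I singularity at a finite time.
\end{theorem}

The obstacle is that the maximum principle does not apply to the evolution
equation of $|h|^2$. The proof in~\cite{WWang} first bounds the blow-up rate
from below, by rescaling to a linear system and estimating its matrix heat
kernel. A noncompact version of that argument and a compactness theorem for
flows then produce a convergent chain of points of large curvature. A last
blow-up, centered at the end of the chain, contradicts the monotonicity
formula.

Our purpose is to prove Theorem~\ref{thm:main} without these steps. We keep
two basic ingredients of~\cite{WWang}, the monotonicity formula and interior
Schauder estimates for local graphs, and we work with the original flow
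throughout. If $|h|\leq2/r$ on a backward parabolic neighborhood of radius
$r$, Schauder theory gives $\partial_t|h|^2\leq Cr^{-4}$ at its top center,
with a small constant when the speed is small. Under a Type~I bound, the
monotonicity formula and an integration in time then give $(T-t)|h|^2\to0$
within distance $O(\sqrt{T-t})$ of any point $X\in M$. The main observation
is that the same Schauder bound can replace the maximum principle. For
suitable positive constants $A,\delta,\varepsilon$, it preserves the
inequality
\begin{equation}\label{eq:intro-barrier}
\bigl(A(T-t)+\psi|\psi|\bigr)\,|h|^2<1,
\qquad \psi=\varepsilon-\delta\operatorname{dist}(F,X),
\end{equation}
and this bounds $|h|$ on a fixed neighborhood of $X$.

Both steps have precedents for other equations. Bamler and
Zhang~\cite[Lemma~6.1]{BZ} use smallness of the speed of a Ricci flow to
improve the bound on the time derivative of its curvature. Regularity
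criteria like the one we draw from \eqref{eq:intro-barrier} are due to Giga
and Kohn~\cite{GK} for the semilinear heat equation and to Enders, M\"uller,
and Topping~\cite{EMT} for Ricci flow; see also~\cite{BD}. Our barrier
argument is a variant of weighted point selection, as in~\cite{CS}, and its
weight modifies the cutoff of Ecker and Huisken~\cite{EH}.

Section~\ref{sec:angle} rederives the angle bound and the part of the
monotonicity formula that we need. Section~\ref{sec:interior} contains the
interior estimate, and Section~\ref{sec:type-I} proves
Theorem~\ref{thm:main}.

\section{The K\"ahler angle and an integral bound for the speed}
\label{sec:angle}

From now on $M$ is compact, $\beta>0$, and $F:\Sigma\times[0,T)\to M$ is a
smooth symplectic solution of \eqref{eq:flow} with $T<\infty$. The letters
$c$ and $C$ denote positive constants depending only on $M$, $\beta$,
$F(\cdot,0)$, and $T$. Time derivatives are taken at a fixed point of
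$\Sigma$. The two lemmas of this section are, in substance, due to Han, Li,
and Sun~\cite{HLSflow}.

We compute in an oriented orthonormal tangent frame $(e_1,e_2)$ whose
covariant derivatives vanish at the point in question, and we sum over
repeated indices. Put $v=\cos\alpha=\langle Je_1,e_2\rangle$, $v_i=e_i(v)$,
and define a normal-valued one-form $b$ by
\[
b_1=-(Je_2)^\perp=-Je_2-ve_1,\qquad b_2=(Je_1)^\perp=Je_1-ve_2 .
\]
Then $\langle b_i,b_j\rangle=(1-v^2)\delta_{ij}$. As $J$ is parallel,
differentiating $v=F^*\omega/d\mu$ gives
\begin{equation}\label{eq:dv}
v_i=\langle b_j,h_{ij}\rangle,\qquad
\partial_tv=\langle b_j,\nabla_j^\perp\ff\rangle .
\end{equation}
Moreover $(J\nabla v)^\top=v(v_1e_2-v_2e_1)$, so
$(J(J\nabla v)^\top)^\perp=-vv_ib_i$. Hence
\begin{equation}\label{eq:speed}
\ff=\lambda\HH+\sigma v_ib_i,\qquad
\lambda:=\frac{v^2}{v^2+\beta(1-v^2)},\qquad
\sigma:=\frac{\beta}{v^2+\beta(1-v^2)} .
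\end{equation}
The functions $\lambda$ and $\sigma$ are smooth in $v\in[-1,1]$, and
$\sigma(1-v^2)=1-\lambda$. In particular, there is a constant $C_0$ with
\begin{equation}\label{eq:speed-bound}
|\ff|\leq C_0|h|,\qquad |\ff|\leq C_0\bigl(|\HH|+|\nabla v|\bigr).
\end{equation}

\begin{lemma}\label{lem:angle}
On $\Sigma\times[0,T)$ we have $v\geq c$, $\lambda\geq c$, and
\begin{equation}\label{eq:angle}
(\partial_t-\Delta)v\geq c|\HH|^2-C|\nabla v|^2-C .
\end{equation}
\end{lemma}

\begin{proof}
The map $\zeta\mapsto(J\zeta)^\perp$ is skew on the normal plane, so it
equals $aR$, where $a\geq0$ and $R$ is a rotation by a right angle. Summing
the squared entries of $J$ gives $4=2v^2+4(1-v^2)+2a^2$, so $a=v$. With
$n_k:=h_{1k}+Rh_{2k}$, it follows that
\[
\nabla_k^\perp b_1=-vn_k,\qquad \nabla_k^\perp b_2=vRn_k,\qquad
n_1-Rn_2=\HH .
\]
Thus $\nabla_j^\perp b_j=-v\HH$ and
$\langle\nabla_k^\perp b_j,h_{jk}\rangle=-v(|n_1|^2+|n_2|^2)
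\leq-\frac v2|\HH|^2$. By \eqref{eq:dv} and the Codazzi equation,
\[
\Delta v\leq\langle b_j,\nabla_j^\perp\HH\rangle-\tfrac v2|\HH|^2+C .
\]
Next, substitute \eqref{eq:speed} in \eqref{eq:dv}. Since
$\langle b_j,\sigma v_ib_i\rangle=(1-\lambda)v_j$ and
$\nabla_j^\perp b_j=-v\HH$, we find
\begin{align*}
\partial_tv
&=\langle b_j,\nabla_j^\perp(\lambda\HH)\rangle
 +\operatorname{div}\bigl((1-\lambda)\nabla v\bigr)
 +v\sigma v_j\langle b_j,\HH\rangle\\
&=\lambda\langle b_j,\nabla_j^\perp\HH\rangle+(1-\lambda)\Delta v
 +(\lambda'+v\sigma)v_j\langle b_j,\HH\rangle-\lambda'|\nabla v|^2,
\end{align*}
where $\lambda'=d\lambda/dv$. The last two displays give
\begin{equation}\label{eq:angle-raw}
(\partial_t-\Delta)v\geq\tfrac12\lambda v|\HH|^2
-C|\nabla v|\bigl(|\HH|+|\nabla v|\bigr)-C\lambda .
\end{equation}
Because $\lambda\leq Cv$, we have $\partial_tv\geq-Cv$ at every spatial
minimum of $v$. Therefore $v\geq e^{-CT}\min_\Sigma v(\cdot,0)$, which also
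bounds $\lambda$ from below. Young's inequality now turns
\eqref{eq:angle-raw} into \eqref{eq:angle}.
\end{proof}

As in~\cite{MTWang}, we use Nash's theorem to embed $M$ isometrically in
some $\R^N$. The symbols $h$ and $\HH$ continue to refer to the immersion in
$M$. Given $X\in M$, define on $\Sigma\times[0,T)$
\[
\tau:=T-t,\qquad d:=|F-X|,\qquad \rho:=\tau^{-1}e^{-d^2/(4\tau)} .
\]

\begin{lemma}\label{lem:integral}
For every $X\in M$, the function
$\mathcal E(t):=\int_\Sigma|\ff|^2\rho\dm$ is integrable on $[0,T)$.
\end{lemma}

\begin{proof}
In $\R^N$ we have $\Delta F=\HH+E$, where $E$ is normal to $M$ and
$|E|\leq C$. Let $Y$ be the component of $(F-X)/(2\tau)$ normal to the
surface in $\R^N$. Then
\[
\frac{\partial_t\rho}{\rho}
=\frac1\tau-\frac{d^2}{4\tau^2}-\langle Y,\ff\rangle,\qquad
\frac{\Delta\rho}{\rho}
=\frac{d^2}{4\tau^2}-|Y|^2-\frac1\tau-\langle Y,\HH+E\rangle .
\]
Using $\langle\ff,E\rangle=0$ and \eqref{eq:speed-bound}, we obtain
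\begin{align*}
\partial_t\rho+\Delta\rho-\langle\ff,\HH\rangle\rho
&=-\langle Y+\ff,\,Y+\HH+E\rangle\rho\\
&\leq\tfrac14|\ff-\HH-E|^2\rho
\leq C\bigl(|\HH|^2+|\nabla v|^2+1\bigr)\rho .
\end{align*}
Let $\Psi(t)=\int_\Sigma e^{-qv}\rho\dm$ with $q>0$. Since
$\partial_t\,d\mu=-\langle\ff,\HH\rangle\dm$, integration by parts and
\eqref{eq:angle} yield
\begin{align*}
\Psi'
&=\int_\Sigma\Bigl[\rho\,(\partial_t-\Delta)e^{-qv}
 +e^{-qv}\bigl(\partial_t\rho+\Delta\rho
 -\langle\ff,\HH\rangle\rho\bigr)\Bigr]\dm\\
&\leq\int_\Sigma\Bigl[(C-cq)|\HH|^2+(C+Cq-q^2)|\nabla v|^2+C+Cq\Bigr]
 e^{-qv}\rho\dm .
\end{align*}
Fix $q$ so large that the first two coefficients are at most $-1$. By
\eqref{eq:speed-bound} and $e^{-qv}\geq e^{-q}$, we get
$\Psi'\leq-c\,\mathcal E+C\Psi$. Multiply by $e^{-Ct}$, integrate, and use
$\Psi\geq0$.
\end{proof}

\section{An interior estimate for the time derivative of the curvature}
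\label{sec:interior}

We recall the classical interior estimate for linear parabolic systems. Let
$B_R\subset\R^2$ be the disc of radius $R$ about the origin, and let
$Q_R=B_R\times(-R^2,0]$.

\begin{theorem}[Schauder estimate; see \cite{Friedman,Schlag}]
\label{thm:schauder}
Let $0<\gamma<1$ and $0<R'<R$. Suppose that the matrices $a^{ij}$ belong to
$C^{\gamma,\gamma/2}(Q_R)$ and that, for some $\kappa>0$,
$\langle a^{ij}\xi_i\xi_j\zeta,\zeta\rangle\geq\kappa|\xi|^2|\zeta|^2$ for
all $\xi,\zeta\in\R^2$. Then every smooth $z:Q_R\to\R^2$ satisfies
\[
\|z\|_{C^{2+\gamma,1+\gamma/2}(Q_{R'})}\leq C_S\bigl(\|z\|_{C^0(Q_R)}
+\|\partial_sz-a^{ij}\partial_i\partial_jz\|_{C^{\gamma,\gamma/2}(Q_R)}\bigr),
\]
where $C_S$ depends only on $\gamma$, $R$, $R'$, $\kappa$, and the H\"older
norms of the $a^{ij}$.
\end{theorem}

For $x_0\in\Sigma$ and $0<r^2\leq t_0<T$, set
\[
P_r(x_0,t_0):=\bigl\{(x,t)\in\Sigma\times[t_0-r^2,t_0]:
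|F(x,t)-F(x_0,t_0)|\leq r\bigr\}.
\]

\begin{proposition}\label{prop:interior}
There are positive constants $C_*$ and, for each $\eta>0$, $C_\eta$, all
independent of $x_0,t_0,r$, with the following property. If $|h|\leq2/r$ on
$P_r(x_0,t_0)$, then at $(x_0,t_0)$
\begin{align}
r^4\,\partial_t|h|^2&\leq C_*,\label{eq:interior-a}\\
r^4\,\partial_t|h|^2&\leq\eta
+C_\eta\int_{\{|F(\cdot,t_0)-F(x_0,t_0)|\leq r\}}|\ff|^2\dm_{t_0}.
\label{eq:interior-b}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1. A local graph.}
Take normal coordinates of $M$ at $F(x_0,t_0)$ in which the oriented tangent
plane of the surface at $x_0$ is $\R^2\times\{0\}$. Dilate lengths by
$(\theta r)^{-1}$ and put $s=(t-t_0)/(\theta r)^2\in[-1,0]$, where
$\theta\in(0,1/10)$ is a small constant to be fixed. Denote the rescaled
immersions by $F_s$. Since $r\leq\sqrt T$ and $M$ is compact, the rescaled
metric and complex structure have uniformly bounded derivatives of each
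order on the ball of radius $10$ in $\R^4$, and the metric is Euclidean up
to $O(\theta)$ in $C^1$. By the hypothesis and \eqref{eq:speed-bound}, the
Euclidean second fundamental form and the speed of $F_s$ are $O(\theta)$ at
all points mapped into this ball. In particular $F_s(x_0)=O(\theta)$.

Let $\Pi_s$ be the affine tangent plane of $F_s$ at $x_0$. The tangent plane
turns by $O(\theta)$ along curves of bounded length. Lifting radial segments
of $\Pi_s$ in the usual way (cf.~\cite{Langer}), we obtain a closed disc
$U_s\subset\Sigma$ about $x_0$ that $F_s$ embeds as a graph of slope
$O(\theta)$ over the disc of radius $3$ about $F_s(x_0)$ in $\Pi_s$.

Let $U\subset U_0$ be the part over the unit disc of
$\Pi_0=\R^2\times\{0\}$. On $U$ we have $|F_s-F_0|=O(\theta)$, hence
$|F_s|<2$, whereas $|F_s|>2$ on $\partial U_s$. As $U$ is connected and
contains $x_0$, it lies in $U_s$. The unit disc of $\Pi_0$ is therefore
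within $O(\theta)$ of $\Pi_s$, so the two planes make an angle $O(\theta)$.
Consequently $F_s(U_s)$ contains a graph $G(y,s)=(y,u(y,s))$ over $B_1$. By
the implicit function theorem $u$ is smooth on $Q_1$, and
\begin{equation}\label{eq:graph-bounds}
|u|+|Du|+|D^2u|+|\partial_su|=O(\theta).
\end{equation}

\smallskip
\noindent\emph{Step 2. Higher derivatives.}
Let $\Gamma$ denote the Christoffel symbols of the rescaled metric. The
rescaled velocity and second fundamental form are
\[
(0,\partial_su)^\perp\qquad\text{and}\qquad
\bigl((0,\partial_i\partial_ju)+\Gamma(\partial_iG,\partial_jG)\bigr)^\perp .
\]
The map $\zeta\mapsto(0,\zeta)^\perp$ from $\R^2$ to the normal plane is an
isometry up to $O(\theta)$. Inverting it in the identity
$\ff=\lambda\HH+\sigma\langle b_j,h_{ij}\rangle b_i$ gives
\begin{equation}\label{eq:graph-system}
\partial_su=a^{ij}(y,u,Du)\,\partial_i\partial_ju+a^0(y,u,Du),
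\end{equation}
where $a^{ij}$ and $a^0$ are smooth, with uniformly bounded derivatives of
each order. In orthonormal frames, the symbol of
$h\mapsto\lambda\HH+\sigma\langle b_j,h_{ij}\rangle b_i$ has the quadratic
form $\lambda|\xi|^2|\zeta|^2+\sigma\langle\xi_ib_i,\zeta\rangle^2$. Thus
Lemma~\ref{lem:angle} gives, along the solution,
\[
\langle a^{ij}\xi_i\xi_j\zeta,\zeta\rangle\geq(c-C\theta)|\xi|^2|\zeta|^2 .
\]
We now fix $\theta$, independently of $x_0,t_0,r$, so small that Step~1
applies and $C\theta\leq c/2$.

By \eqref{eq:graph-bounds}, $Du$ is Lipschitz in $y$. Comparing it with
difference quotients of $u$ of step $\frac14|s-s'|^{1/2}$ also gives
$|Du(y,s)-Du(y,s')|\leq C|s-s'|^{1/2}$ on $Q_{3/4}$. So the coefficients of
\eqref{eq:graph-system} are bounded in $C^{\gamma,\gamma/2}(Q_{3/4})$, say
with $\gamma=1/2$, and Theorem~\ref{thm:schauder} applies to $u$. For
$k\geq1$, the derivative $D^ku$ solves a system with the same principal
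part, whose remaining terms involve only $y,u,\dots,D^{k+1}u$. Applying
Theorem~\ref{thm:schauder} for $k=1,2,3$ on successively smaller cylinders,
we conclude that $w:=\partial_su(\cdot,0)$ satisfies
\begin{equation}\label{eq:w-bound}
\|w\|_{C^3(B_{1/2})}\leq C .
\end{equation}

\smallskip
\noindent\emph{Step 3. The time derivative.}
The squared norm of the rescaled second fundamental form is a smooth
function of $(y,u,Du,D^2u)$, with uniformly bounded first derivatives in the
range \eqref{eq:graph-bounds}. At $s=0$ the velocity of $x_0$ is orthogonal
to $\Pi_0$, so differentiation in time at fixed $x_0$ agrees there with
differentiation at fixed $y=0$. The chain rule gives
\[
(\theta r)^4\,\partial_t|h|^2(x_0,t_0)\leq C\|w\|_{C^2(B_{1/2})},
\]
and \eqref{eq:interior-a} follows from \eqref{eq:w-bound}. By
\eqref{eq:w-bound}, interpolation between $C^3$ and $L^2$, and Young's
inequality, we also have
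\[
\|w\|_{C^2(B_{1/2})}\leq\eta+C_\eta\int_{B_{1/2}}|w|^2\,dy
\qquad\text{for every }\eta>0 .
\]
Since $|w|$ is comparable to the rescaled speed and $|\ff|^2\dm$ is scale
invariant, this proves \eqref{eq:interior-b} after renaming $\eta$.
\end{proof}

\section{Absence of Type I singularities}\label{sec:type-I}

\begin{definition}
The flow has a \emph{Type~I singularity} at $T<\infty$ if it has no smooth
extension past $T$ and, for some constant $C_I\geq1$,
\begin{equation}\label{eq:type-I}
\tau|h|^2\leq C_I\qquad\text{on }\Sigma\times[0,T).
\end{equation}
\end{definition}

The following continuation criterion reduces Theorem~\ref{thm:main} to a
curvature bound.

\begin{theorem}[{\cite[Theorem~3.1]{HLSflow}}]\label{thm:extension}
If $|h|$ is bounded on $\Sigma\times[0,T)$, then the solution $F$ of
\eqref{eq:flow} continues smoothly past $T$.
\end{theorem}

For the next two lemmas, assume \eqref{eq:type-I} and fix $X\in M$. Recall
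that $\tau=T-t$ and $d=|F-X|$. The first statement is
\cite[Lemma~4.5]{WWang}, where it is proved by a blow-up argument. We obtain
it by integrating \eqref{eq:interior-b}.

\begin{lemma}\label{lem:decay}
For every $B>0$, we have $\tau|h|^2\to0$ as $t\uparrow T$, uniformly on the
region $\{d\leq B\sqrt\tau\}$.
\end{lemma}

\begin{proof}
We may assume $B\geq2C_0\sqrt{C_I}$. Then
$|\partial_tF|\leq B/(2\sqrt\tau)$ by \eqref{eq:speed-bound} and
\eqref{eq:type-I}, so $d-B\sqrt\tau$ is nondecreasing in $t$. Hence if
$(x,t)$ lies in the region, so does $(x,t')$ for every $t'\leq t$.

Let $(x,t)$ lie in the region, with $t\geq T/2$, and put
$r=\sqrt{\tau/C_I}$. Then $r^2\leq\tau\leq t$, and $|h|\leq1/r$ on
$\Sigma\times[0,t]$. On the domain of integration in \eqref{eq:interior-b}
we have $d\leq(B+1)\sqrt\tau$, so $\rho\geq\tau^{-1}e^{-(B+1)^2/4}$.
Therefore, at $(x,t)$,
\[
\partial_t|h|^2\leq\frac{C_I^2\eta}{\tau^2}+\frac{C'\mathcal E(t)}{\tau},
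\qquad C':=C_I^2C_\eta e^{(B+1)^2/4}.
\]
Integrate this at fixed $x$ from a time $t_1\in[T/2,t]$ to $t$, and multiply
by $T-t$:
\[
(T-t)|h(x,t)|^2\leq(T-t)\max_\Sigma|h(\cdot,t_1)|^2+C_I^2\eta
+C'\int_{t_1}^T\mathcal E(t')\,dt' .
\]
By Lemma~\ref{lem:integral}, the right-hand side becomes arbitrarily small
if we choose first $\eta$ small, then $t_1$ close to $T$, and then $t$ close
to $T$.
\end{proof}

We next use \eqref{eq:interior-a} to pass from these shrinking regions to a
fixed neighborhood of $X$.

\begin{lemma}\label{lem:barrier}
There is $d_0>0$ such that $|h|$ is bounded on
$\{d\leq d_0\}\subset\Sigma\times[0,T)$.
\end{lemma}

\begin{proof}
Set $A=C_*+2$ and $K=\sqrt{1+AC_I}$. Choose $\delta\in(0,1)$ with
\[
2(K+1)\delta\leq\tfrac34,\qquad 2KC_0\delta\leq1 .
\]
For $\varepsilon\geq0$, define
\[
\psi:=\varepsilon-\delta d,\qquad \phi:=A\tau+\psi|\psi| .
\]
When $\varepsilon=0$, the function $\phi=A\tau-\delta^2d^2$ is at most
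$A\tau$ and is positive only where $d<\delta^{-1}\sqrt{A\tau}$. In this case
Lemma~\ref{lem:decay} gives $t_1\in(0,T)$ with $\phi|h|^2<1$ on
$\Sigma\times[t_1,T)$. Choose $t_2\in(t_1,T)$ with $A(T-t_2)<t_2-t_1$. By
compactness of $\Sigma\times[t_1,t_2]$, we can fix $\varepsilon>0$ so small
that
\begin{equation}\label{eq:start}
\phi|h|^2<1\quad\text{on }\Sigma\times[t_1,t_2],\qquad
A(T-t_2)+\varepsilon^2<t_2-t_1 .
\end{equation}

We claim that $\phi|h|^2<1$ on $\Sigma\times[t_1,T)$. If not, there is a
first time $t_0\in(t_2,T)$ at which $\phi|h|^2=1$ at some point $x_0$. Put
$r=1/|h(x_0,t_0)|$. Then $r^2=\phi(x_0,t_0)<t_2-t_1$ by \eqref{eq:start}, so
$P:=P_r(x_0,t_0)$ lies in $\Sigma\times[t_1,t_0]$, where $\phi|h|^2\leq1$.
At $(x_0,t_0)$, the Type~I bound reads $\tau\leq C_Ir^2$, whence
\begin{equation}\label{eq:psi}
\psi^2=|r^2-A\tau|\leq K^2r^2 .
\end{equation}
On $P$ we have $\tau\geq T-t_0$ and $|\psi-\psi(x_0,t_0)|\leq\delta r$. The
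derivative of $\psi\mapsto\psi|\psi|$ is $2|\psi|$, which is at most
$2(K+1)r$ in this range. Thus
\[
\phi\geq r^2-2(K+1)\delta r^2\geq r^2/4\qquad\text{on }P .
\]
It follows that $|h|\leq2/r$ on $P$, and \eqref{eq:interior-a} holds at
$(x_0,t_0)$.

Let $\partial_t^-$ denote the left derivative in time. For $d$ it exists
even where $d=0$, and $|\partial_t^-d|\leq|\ff|\leq C_0/r$ at $(x_0,t_0)$.
By \eqref{eq:psi}, we have
$\partial_t^-\phi\leq-A+2KC_0\delta\leq1-A$ at this point. Since $t_0$ is
the first time of contact,
\[
0\leq\partial_t^-\bigl(\phi|h|^2\bigr)
=r^{-2}\,\partial_t^-\phi+r^2\,\partial_t|h|^2
\leq r^{-2}(1-A+C_*)=-r^{-2}.
\]
This contradiction proves the claim.

Take $d_0=\varepsilon/(2\delta)$. Where $d\leq d_0$ and $t\geq t_1$, we have
$\phi\geq\varepsilon^2/4$ and hence $|h|\leq2/\varepsilon$. On
$\Sigma\times[0,t_1]$, the curvature is bounded by smoothness.
\end{proof}

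\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:type-I} holds. By Lemma~\ref{lem:barrier}, each
$X\in M$ has a neighborhood on whose preimage under $F$ the function $|h|$
is bounded. Finitely many of these neighborhoods cover $M$, so $|h|$ is
bounded on $\Sigma\times[0,T)$. By Theorem~\ref{thm:extension}, $T$ is not a
singular time.
\end{proof}

\end{document}
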